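\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{introTheorem}{Theorem}
\renewcommand{\theintroTheorem}{\Alph{introTheorem}}
\newtheorem{introProp}[introTheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introDef}[introTheorem]{Definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}

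\title[Vanishing periods of Gorenstein singularities]{Vanishing periods for a class of Gorenstein singularities of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether every smoothing of an isolated Gorenstein singularity has positive Milnor number. We prove that it does, in every dimension and codimension, when the singularity is an anticanonical cone or a higher order perturbation of one. In fact the holomorphic volume form has a nonzero period on a vanishing cycle, and the order of this period gives a monodromy eigenvalue. The singularity may be obstructed and the smoothing is arbitrary. For general Gorenstein threefold singularities the question is not resolved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)$ be an isolated normal singularity of dimension $n\geq 2$. Let $t:(\cV,0)\to(\CC,0)$ be a smoothing of $V$, with Milnor fiber $M_t$ and Milnor number $\mu=\dim H_n(M_t,\CC)$. If $V$ is Gorenstein, a generator $\omega$ of the relative dualizing sheaf restricts to a holomorphic volume form $\omega_t$ on $M_t$. We are interested in two questions. Is $\mu$ positive? More strongly, does $\omega_t$ have a nonzero period? The second question is the local form of asking whether the periods of a family of Calabi--Yau manifolds notice that the limit is singular.

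For complete intersections $\mu>0$ is classical, see \cite{Looijenga}. It also holds for Gorenstein surfaces: $\mu=0$ forces the geometric genus to vanish \cite{Steenbrink83}, and rational double points are hypersurfaces. It fails for non-Gorenstein surfaces \cite{Wahl}. It also fails for Gorenstein fivefolds, because of varieties with a small dual, as we recall in Example \ref{ex-Pfaffian}. In dimension three we know of no general answer. The smoothing theorems of Namikawa--Steenbrink \cite{NS} and Gross \cite{Gross} rest on local results for hypersurfaces, complete intersections and a few explicit singularities. Smoothings of toric singularities can be read off from Altmann's versal family \cite{Altmann}. Most recently, Wuebben \cite{Wuebben1,Wuebben2} used nonzero local periods at nodes and at cones over del Pezzo surfaces to obstruct smoothings of Calabi--Yau threefolds.

Beyond such cases the versal base space is unknown and may be singular. A smoothing can then be trivial to high order, so first order deformation theory does not see it. We answer both questions for the following class of singularities, with no information about the base space. Let $S=\CC[x_1,\dots,x_N]$ be graded by integer weights $0<w_1\leq\dots\leq w_N$.

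\begin{introDef}\label{def-cone}
Let $\alpha\geq1$ be an integer. A \emph{cone of level $\alpha$} is a graded Gorenstein ring $R=S/I$ of dimension $n\geq2$ such that the vertex is the only singular point of $\Spec R$ and $\omega_R\simeq R(-\alpha)$. A germ $(V,0)\subset(\CC^N,0)$ is \emph{modelled on $R$} if the lowest weight forms of the elements of its ideal generate $I$.
\end{introDef}

Cones of level one are anticanonical cones. They include $\bigoplus_m H^0(D,-mK_D)$ for every Fano manifold $D$, the same ring for many log del Pezzo surfaces, and all isolated toric Gorenstein threefold singularities other than the node (Example \ref{ex-cones}). Here is our main result.

\begin{introTheorem}\label{thm-main}
Let $(V,0)$ be modelled on a cone of level one. Then, for every smoothing of $V$ and all sufficiently small $t\neq0$, the form $\omega_t$ is not exact on the Milnor fiber. In particular $\mu>0$.
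\end{introTheorem}

This falls short of settling the question for all Gorenstein threefold singularities. Example \ref{ex-ray} shows where our method stops.

We prove a more precise statement, which also allows some cones of higher level. Call a cone $R$ of level $\alpha$ \emph{admissible} if
\begin{equation}\label{eqn-admissible}
T^1(R)_{-j}=0\ \text{ for } 0<j<\alpha,\qquad\text{and}\qquad \alpha<w_1+\dots+w_n .
\end{equation}
Here $T^1(R)$ is the graded module of first order deformations. Both conditions are automatic when $\alpha=1$.

\begin{introTheorem}\label{thm-period}
Let $(V,0)$ be modelled on an admissible cone, and fix a smoothing of $V$. There are a rational number $\rho>0$ and a multivalued horizontal family of classes $\delta_t\in H_n(M_t,\CC)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\int_{\delta_t}\omega_t=t^{\rho}h(t)$, where $h$ is holomorphic and $h(0)\neq0$;
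\item $\delta_t$ is an eigenvector of the monodromy with eigenvalue $e^{2\pi i\rho}$.
\end{enumerate}
\end{introTheorem}

The proof has three parts.
\begin{enumerate}[label=\emph{Step} \arabic*.]
\item Decide when the volume form is exact on an affine variety that is asymptotic to $\Spec R$ at infinity.
\item Magnify the Milnor fibers as $t\to0$ so that they converge to such a variety. Show that the magnification can be chosen so that the limit is not the cone again.
\item Transport a cycle with nonzero period from the limit back to the Milnor fibers.
\end{enumerate}

For Step 1, a \emph{filtered deformation} of $R$ is an algebra $A=\bigcup_{m\geq0}A_{\leq m}$ with an increasing multiplicative filtration and an isomorphism $\gr A\simeq R$. An \emph{Euler derivation} of $A$ is a derivation $\xi$ with $(\xi-m)A_{\leq m}\subset A_{\leq m-1}$ for all $m$. Such a derivation is semi-simple, and its eigenspaces identify $A$ with $R$.

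\begin{introProp}\label{prop-exact}
Let $A$ be a filtered deformation of an admissible cone $R$. Let $U$ be the smooth locus of $\Spec A$ and $\omega_A$ a generator of the dualizing module. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the class of $\omega_A$ in $H^n(U,\CC)$ is zero;
\item $A$ has an Euler derivation.
\end{enumerate}
\end{introProp}

The proof adapts Griffiths' comparison of pole order with the Hodge filtration \cite{Griffiths} to Pinkham's compactification of a negative weight deformation \cite{Pinkham}. It matters that $\Spec A$ may be singular, since the limits in Step 2 often are. Step 2 improves a model as far as possible, in the manner of Langton \cite{Langton}. The order of the volume form shows that the improvements must stop.

Because a global volume form detects the cycle $\delta_t$, we also obtain a global statement.

\begin{introTheorem}\label{thm-global}
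Let $\mathcal{X}\to\Delta$ be a proper flat family of $n$-dimensional Gorenstein varieties over a disc, smooth over $\Delta\setminus0$, with trivial relative dualizing sheaf. Suppose the germ of $X_0$ at some point $p$ is modelled on an admissible cone. Then:
\begin{enumerate}[label=(\alph*)]
\item some vanishing cycle at $p$ is nonzero in $H_n(X_t,\CC)$;
\item the specialization map $H^n(X_0,\CC)\to H^n(X_t,\CC)$ is not surjective;
\item for $\rho$ as in Theorem \ref{thm-period}, $e^{2\pi i\rho}$ is a monodromy eigenvalue on $H_n(X_t,\CC)$.
\end{enumerate}
\end{introTheorem}

Section 2 collects the facts we need about cones and logarithmic forms. Section 3 proves Proposition \ref{prop-exact}, and Section 4 carries out Step 2. In Section 5 we deduce the three theorems and discuss their hypotheses.

\section{Cones and logarithmic forms}

\subsection{Cones}

A cone $R$ of level $\alpha$ is Cohen--Macaulay and regular in codimension one, so it is a normal domain. Its $a$-invariant $-\alpha$ is negative, so it has rational singularities \cite{Flenner,Watanabe}. A germ modelled on $R$ is normal and Gorenstein, as both properties pass from the associated graded ring to the local ring. We write $\omega_R$ for a homogeneous generator of the dualizing module. It has weight $\alpha$.

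\begin{convention}
We assume that the degrees occurring in $R$ have greatest common divisor one. This is automatic for $\alpha=1$. In general it only fixes the normalization of the grading.
\end{convention}

\begin{example}\label{ex-cones}\,
\begin{enumerate}[label=(\alph*)]
\item Let $D$ be a Fano manifold. Then $R=\bigoplus_mH^0(D,-mK_D)$ is Cohen--Macaulay by Kodaira vanishing, and its dualizing module is $\bigoplus_m H^0(D,K_D-mK_D)=R(-1)$. So $R$ is a cone of level one.
\item The same holds for a log del Pezzo surface whose singular points have type $\frac1m(1,a)$ with $\gcd(1+a,m)=1$. Here one uses Kawamata--Viehweg vanishing. The cone is smooth away from the vertex because the local index one covers are smooth.
\item An isolated toric Gorenstein threefold singularity corresponds to a lattice polygon with primitive edges. An interior lattice point defines a positive grading of level one. If there is none, the singularity is the node. The node is admissible: all weights are $1$, $\alpha=2$, and $T^1$ lies in degree $-2$.
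\end{enumerate}
\end{example}

\subsection{Filtered deformations}\label{subsec-filtered}

Let $A$ be a filtered deformation of $R$. Since $\gr A$ is a positively graded domain, $A$ is a domain and its units are the nonzero constants. Put $F=\Spec A$ and let $U\subset F$ be the smooth locus. The Rees algebra
\[
\tilde A=\bigoplus_{m\geq0}A_{\leq m}u^m
\]
is graded, with $\deg u=1$, and satisfies $\tilde A/(u)=R$ and $\tilde A/(u-1)=A$. Put $\cC=\Spec\tilde A$ and $C=\Spec R=\{u=0\}$. Then $\cC\setminus C\simeq F\times\CC^*$.

The variety $\cC$ is normal and Gorenstein at its vertex. It has a rational singularity there, because the Cartier divisor $C$ does \cite{Elkik}. The contracting $\CC^*$-action extends these properties to all of $\cC$, and hence to $F$. The relative dualizing module of $\tilde A$ over $\CC[u]$ has a homogeneous generator $\tilde\omega$ of weight $\alpha$. Its restriction to $u=1$ is the generator $\omega_A$, which is unique up to a scalar.

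Let $\cC^\circ\subset\cC$ be the open set where the morphism $u$ is smooth. Its complement is closed, invariant, and meets $C$ only at the vertex. So the complement has dimension at most one, and $F\setminus U$ is finite.

The projective variety $\Proj\tilde A$ is the union of $F$ and the divisor $D=\Proj R$. Let $Y\to\Proj\tilde A$ be a projective log resolution of the finitely many singular points of $F$, which is an isomorphism elsewhere. Let $B$ be the union of $D$ and the exceptional divisor. Then
\[
Y\setminus B=U,\qquad\text{and}\qquad Y^\circ:=U\cup D=\cC^\circ/\CC^*
\]
is open in $Y$. Since $F$ has rational singularities, $\omega_A$ is regular on $Y\setminus D$.

\subsection{Logarithmic forms}

Take a point of $C\cap\cC^\circ$ with stabilizer $G$, a finite cyclic group, and a $G$-invariant slice $Z$ through it. Near its orbit we have $\cC^\circ\simeq(Z\times\CC^*)/G$ and $Y\simeq Z/G$. Moreover $u=u_Zz$, where $z$ is the coordinate on $\CC^*$ and $u_Z=u|_Z$ is part of a coordinate system on $Z$. Thus $Y$ is a $V$-manifold and $B$ has $V$-normal crossings. Let $\Omega_Y^p(\log B)$ be the sheaf of logarithmic $p$-forms, defined near $D$ as the $G$-invariant sections of $\Omega^p_Z(\log\{u_Z=0\})$.

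\begin{theorem}[{\cite[\S1]{Steenbrink77}}]\label{thm-degeneration}
Let $Y$ be a projective $V$-manifold and $B$ a divisor with $V$-normal crossings. Then $\mathbb{H}^k(Y,\Omega^\bullet_Y(\log B))=H^k(Y\setminus B,\CC)$, and the Hodge spectral sequence degenerates at $E_1$. Equivalently, all the maps
\[
\mathbb{H}^k(Y,\Omega_Y^{\geq p}(\log B))\longrightarrow H^k(Y\setminus B,\CC)
\]
are injective.
\end{theorem}

It will be convenient to compute with these forms on $\cC^\circ$.

\begin{lemma}\label{lem-dictionary}
Restriction to $u=1$ identifies the $\CC^*$-invariant sections of $\Omega^p_{\cC^\circ/\CC}$, the $p$-forms relative to $u$, with the sections of $\Omega^p_Y(\log B)$ over open subsets of $Y^\circ$. This identification commutes with $d$.
\end{lemma}

\begin{proof}
Over $U$ this is clear. In a chart as above, $\Omega^1_{\cC^\circ/\CC}$ is the quotient of $\Omega^1_{\cC^\circ}(\log C)$ by
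\[
\frac{du}{u}=\frac{du_Z}{u_Z}+\frac{dz}{z}.
\]
Eliminating $dz/z$ identifies this quotient with the pullback of $\Omega^1_Z(\log\{u_Z=0\})$. Now take exterior powers and invariants.
\end{proof}

Under this identification, the rational form $\omega_A$ corresponds to $u^{-\alpha}\tilde\omega$.

\section{Exact volume forms and Euler derivations}

In this section $R$ is admissible, and we keep the notation of Section \ref{subsec-filtered}. A vector field on $\cC$ is \emph{vertical} if it kills $u$. Let $E$ be the Euler vector field of $R$, so that $d\iota_E\omega_R=\alpha\,\omega_R$. We first extend $E$ to a thickening of $C$.

\begin{lemma}\label{lem-thickening}
The algebra $\tilde A/(u^\alpha)$ has a vertical derivation $\theta$ of degree zero that reduces to $E$ modulo $u$ and satisfies $d\iota_\theta\tilde\omega=\alpha\,\tilde\omega$ modulo $u^\alpha$ on $\cC^\circ$.
\end{lemma}

\begin{proof}
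Suppose we have a graded isomorphism $\tilde A/(u^j)\simeq R[u]/(u^j)$ of deformations of $R$. Then $\tilde A/(u^{j+1})$ and $R[u]/(u^{j+1})$ are two graded flat liftings of the same deformation. Their difference is a class in $T^1(R)_{-j}$, and the isomorphism lifts if this class vanishes, see \cite{Pinkham}. By \eqref{eqn-admissible} and induction, $\tilde A/(u^\alpha)\simeq R[u]/(u^\alpha)$. Take $\theta=E\otimes1$. Homogeneous generators of the relative dualizing module are unique up to a scalar. So $\tilde\omega$ becomes a constant multiple of $\omega_R\otimes1$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exact}]
Assume (b). The derivation $\xi$ acts on $A_{\leq m}/A_{\leq m-1}$ as the scalar $m$. These scalars are distinct, so $\xi$ is semi-simple and its eigenspaces give an isomorphism of algebras $A\simeq\gr A=R$. Since $\omega_R=\alpha^{-1}d\iota_E\omega_R$, we get (a).

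Now assume (a). We first represent $[\omega_A]$ by a logarithmic cocycle. Cover $Y^\circ$ by open sets $Y_1,\dots,Y_\ell$ whose preimages $\cC_i\subset\cC^\circ$ are affine, and put $Y_0=Y\setminus D$. The relative tangent sheaf is an equivariant vector bundle on $\cC^\circ$. Hence the derivation $\theta$ of Lemma \ref{lem-thickening} lifts to an invariant vertical vector field $\theta_i$ on $\cC_i$. Set
\[
\beta_0=0,\qquad \beta_i=\alpha^{-1}u^{-\alpha}\iota_{\theta_i}\tilde\omega\quad(1\leq i\leq\ell).
\]
These forms are invariant, so $\beta_i$ is an $(n-1)$-form on $Y_i$ with poles only along $D$. We claim that
\begin{equation}\label{eqn-log}
\beta_i-\beta_j\in\Gamma(Y_i\cap Y_j,\Omega_Y^{n-1}(\log B)),\qquad
\omega_A-d\beta_i\in\Gamma(Y_i,\Omega^n_Y(\log B)).
\end{equation}
For $i,j\geq1$ this follows from Lemma \ref{lem-dictionary}, because $\theta_i-\theta_j$ and $\alpha\tilde\omega-d\iota_{\theta_i}\tilde\omega$ are divisible by $u^\alpha$. For the index $0$, note that $Y_0\cap Y_i\subset U$ for $i\geq1$, and that $\omega_A$ is regular on $Y_0$.

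By \eqref{eqn-log}, subtracting from $\omega_A$ the total \v{C}ech--de Rham coboundary of $(\beta_i)$ gives an $n$-cocycle of $\Omega_Y^{\geq n-1}(\log B)$. Its image in $H^n(U,\CC)$ is $[\omega_A]=0$. By Theorem \ref{thm-degeneration}, its class in $\mathbb{H}^n(Y,\Omega_Y^{\geq n-1}(\log B))$ is zero. Projecting to the term of degree $n-1$, we find
\[
[\beta_i-\beta_j]=0\quad\text{in } H^1(Y,\Omega_Y^{n-1}(\log B)).
\]
So there are logarithmic $(n-1)$-forms $\gamma_i$ on $Y_i$ such that the forms $\beta_i-\gamma_i$ agree on overlaps.

For $i\geq1$, Lemma \ref{lem-dictionary} lets us regard $\gamma_i$ as a regular invariant relative form on $\cC_i$. As $\tilde\omega$ vanishes nowhere, we can write $\gamma_i=\alpha^{-1}\iota_{\eta_i}\tilde\omega$ for a regular vertical vector field $\eta_i$ of degree $-\alpha$. Then
\[
\beta_i-\gamma_i=\alpha^{-1}u^{-\alpha}\iota_{\theta_i-u^\alpha\eta_i}\tilde\omega .
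\]
Therefore the fields $\theta_i-u^\alpha\eta_i$ glue to an invariant vertical vector field on $\cC^\circ$. The variety $\cC$ is normal, and $\cC\setminus\cC^\circ$ has codimension at least $n\geq2$. So this field is a derivation of $\tilde A$. It has degree zero, kills $u$, and reduces to $E$ modulo $u$ because $\alpha\geq1$. The derivation it induces on $A=\tilde A/(u-1)$ is an Euler derivation.
\end{proof}

\section{The leading fiber of a smoothing}

Fix an admissible cone $R=S/I$ of level $\alpha$, a germ $V$ modelled on $R$, and a smoothing $t:\cV\to\CC$. Choose homogeneous generators $f_1,\dots,f_q$ of $I$, of degrees $d_1,\dots,d_q$, and let $d=\max_j d_j$. For a monomial $x^\nu$ write $|\nu|=\sum\nu_iw_i$.

\subsection{Presentations and their depth}

\begin{define}
A \emph{presentation} of $\cV$ consists of:
\begin{enumerate}[label=(\roman*)]
\item an embedding $(x,t):\cV\to(\CC^N\times\CC,0)$ extending the given embedding of $V$;
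\item elements $F_1,\dots,F_q$ of the ideal of $\cV$ such that $F_j(x,0)$ has lowest weight form $f_j$.
\end{enumerate}
Its \emph{depth} is the minimum of the ratios $k/(d_j-|\nu|)$, taken over all $j$ and all monomials $t^kx^\nu$ occurring in $F_j$ with $|\nu|<d_j$.
\end{define}

Presentations exist, since the fiber of $\cV$ over $t=0$ is $V$. Every monomial in the definition has $k\geq1$. So the depth lies in $\frac{1}{d!}\ZZ_{>0}\cup\{\infty\}$.

Fix a presentation and a positive rational number $r=b/e$, in lowest terms, that does not exceed its depth. Give $x_i$ the weight $bw_i$ and $t$ the weight $e$. Let $\cR$ be the associated graded ring of $\cO_{\cV,0}$ for these weights. It is the quotient of $S[t]$ by the initial ideal of $\cV$. By the choice of $r$, the initial form of $F_j$ is
\begin{equation}\label{eqn-initial}
f_j+\sum_{k\geq1,\ ek+b|\nu|=bd_j}c_{j,k,\nu}\,t^kx^\nu .
\end{equation}
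Put $A=\cR/(t-1)$, and let $A_{\leq m}$ be the image of $S_{\leq m}$ for the original weights $w_i$.

\begin{lemma}\label{lem-graded}
The ring $\cR$ is a normal Gorenstein domain with $\cR/(t)=R$. The algebra $A$ is a filtered deformation of $R$.
\end{lemma}

\begin{proof}
Passing to the associated graded ring preserves dimension, so $\dim\cR=n+1$. By \eqref{eqn-initial}, $\cR/(t)$ is a quotient of $R$. Let $P$ be a minimal prime with $\dim\cR/P=n+1$. Then $t\notin P$, and $\cR/(P,t)$ is an $n$-dimensional quotient of the domain $R$. It therefore equals $R$. This shows that $\cR/(t)=R$ and $P\subset(t)$. Hence $P=tP$, and $P=0$ by the graded Nakayama lemma. So $t$ is a nonzerodivisor, and $\cR$ is normal and Gorenstein because $R$ is.

The $\CC^*$-action gives a finite covering $\Spec A\times\CC^*\to\Spec\cR[1/t]$, so $\dim A=n$. Setting $t=1$ in \eqref{eqn-initial} shows that every $f_j$ vanishes in $\gr A$. Thus $\gr A$ is an $n$-dimensional quotient of $R$, and so it equals $R$.
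\end{proof}

\subsection{The volume form}

Let $\cN$ be the deformation of $\cV$ to $\Spec\cR$. Explicitly, it is the closure of the set of points $(y,\tau,\lambda)\in\CC^N\times\CC\times\CC^*$ for which
\[
(x,t)=(\lambda^{bw_1}y_1,\dots,\lambda^{bw_N}y_N,\lambda^e\tau)
\]
lies in a fixed small representative of $\cV$. The function $\lambda$ is flat on $\cN$, and its zero fiber is $\Spec\cR$. By Lemma \ref{lem-graded}, $\cN$ is normal and Gorenstein along this fiber.

Let $\Omega=\omega\wedge dt$, a generator of the dualizing sheaf of $\cV$. For $\lambda\neq0$ the fibers of $\cN$ are copies of $\cV$. So we may regard $\Omega$ as a meromorphic section of the dualizing sheaf of $\cN$ relative to $\lambda$.

\begin{lemma}\label{lem-volume}
The section $\lambda^{-(b\alpha+e)}\Omega$ generates the relative dualizing sheaf along $\lambda=0$. Its restriction to $\lambda=0$ is a homogeneous generator of the dualizing module of $\cR$.
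\end{lemma}

\begin{proof}
The section $\Omega$ is a generator where $\lambda\neq0$, and $\{\lambda=0\}$ is a reduced and irreducible Cartier divisor. Hence $\lambda^{-c}\Omega$ is a generator along this divisor for a unique integer $c$. Let $\Omega_0$ be its restriction to $\lambda=0$. The action
\[
z\cdot(y,\tau,\lambda)=(z^{bw_1}y_1,\dots,z^{bw_N}y_N,z^e\tau,z^{-1}\lambda)
\]
of $\CC^*$ fixes $\Omega$, so $\Omega_0$ has weight $c$.

By adjunction to $\cR/(t)=R$, the dualizing module of $\cR$ has a homogeneous generator of weight $b\alpha+e$. The ratio of $\Omega_0$ to this generator is a holomorphic eigenfunction that does not vanish at the vertex. It is therefore constant, and $c=b\alpha+e$.
\end{proof}

The next lemma is the only place where we use that the nearby fibers are smooth.

\begin{lemma}\label{lem-bounded}
The depths of the presentations of $\cV$ are finite and bounded.
\end{lemma}

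\begin{proof}
The natural map from $\Omega^n_{\cV}\wedge dt$ to the dualizing sheaf of $\cV$ is surjective where $t\neq0$. By the Nullstellensatz, its image contains $t^m\Omega$ for some integer $m$, and $m$ does not depend on a presentation. So for any presentation we can write
\[
t^m\Omega=\sum_{i_1<\dots<i_n}g_{i_1\dots i_n}\,dx_{i_1}\wedge\dots\wedge dx_{i_n}\wedge dt,\qquad g_{i_1\dots i_n}\in\cO_{\cV,0}.
\]
Let $r=b/e$ be at most the depth of this presentation. Compare the orders of the two sides along $\lambda=0$ in $\cN$. Lemma \ref{lem-volume} gives
\[
em+b\alpha+e\ \geq\ b(w_1+\dots+w_n)+e .
\]
By \eqref{eqn-admissible}, this means $r\leq m/(w_1+\dots+w_n-\alpha)$.
\end{proof}

\subsection{Maximal depth}

The depths form a bounded subset of $\frac1{d!}\ZZ$, so some presentation has maximal depth.

\begin{proposition}\label{prop-maximal}
Choose a presentation of maximal depth, and let $r=b/e$ be equal to this depth. Then $A=\cR/(t-1)$ has no Euler derivation.
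\end{proposition}

\begin{proof}
Suppose $\xi$ is an Euler derivation. The subgroup $\mu_e\subset\CC^*$ fixes $t$, so it acts on $A$, by $x_i\mapsto\zeta^{bw_i}x_i$. This action preserves the filtration, and hence the affine space of Euler derivations. After averaging, we may assume that $\xi$ commutes with $\mu_e$.

Let $x_i'\in A$ be the component of $x_i$ in the eigenspace of $\xi$ with eigenvalue $w_i$. Then $x_i'-x_i$ lies in $A_{\leq w_i-1}$ and has the same $\mu_e$-character as $x_i$. As $b$ and $e$ are coprime, we can write
\[
x_i'=x_i+\sum_\nu a_{i,\nu}x^\nu,
\]
where the sum runs over the $\nu$ with $|\nu|<w_i$ and $|\nu|\equiv w_i$ modulo $e$. The element $f_j(x')$ lies in the eigenspace with eigenvalue $d_j$. It also lies in $A_{\leq d_j-1}$, where all eigenvalues of $\xi$ are smaller than $d_j$. So $f_j(x')=0$ in $A$.

Now define polynomials
\[
\hat x_i=x_i+\sum_\nu a_{i,\nu}\,t^{b(w_i-|\nu|)/e}x^\nu .
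\]
The exponents of $t$ here are positive integers. Thus $(\hat x,t)$ is a coordinate system on $(\CC^N\times\CC,0)$ with $\hat x\equiv x$ modulo $t$. Each $\hat x_i$ is homogeneous of weight $bw_i$, so the new coordinates define the same grading.

The element $f_j(\hat x)\in\cR$ is homogeneous and lies in the ideal $(t-1)$. Since $\cR$ is a graded domain, it is zero. So the ideal of $\cV$ contains an element
\[
\hat F_j=f_j(\hat x)+\sum_{ek+b|\nu|>bd_j}\hat c_{j,k,\nu}\,t^k\hat x^\nu .
\]
The coordinates $(\hat x,t)$ and the $\hat F_j$ form a presentation. Every monomial of $\hat F_j$ with $|\nu|<d_j$ satisfies $k/(d_j-|\nu|)>b/e$. This presentation has depth larger than $r$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Theorems \ref{thm-main}, \ref{thm-period} and \ref{thm-global}}

\begin{proof}[Proof of Theorem \ref{thm-period}]
Take $r=b/e$ and $A$ as in Proposition \ref{prop-maximal}, and let $U$ be the smooth locus of $\Spec A$. By Lemma \ref{lem-graded} and Proposition \ref{prop-exact}, the class of $\omega_A$ in $H^n(U,\CC)$ is nonzero. Choose a compact $n$-cycle $\Gamma_0$ in $U$ with $\int_{\Gamma_0}\omega_A\neq0$.

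Consider the slice $\{\tau=1\}\subset\cN$. Its fiber over $\lambda=0$ is $\Spec A$, and its fiber over $\lambda\neq0$ is the fiber of $\cV$ over $t=\lambda^e$. The map $(\tau,\lambda)$ is flat along $U$ and has a smooth fiber there. So $\lambda$ is a submersion on the slice near $U$. Consequently $\Gamma_0$ extends to a continuous family of cycles $\Gamma_\lambda$ for all $\lambda$ in a small disc. These cycles are bounded in the coordinates $y$, so they shrink to the origin in the coordinates $x$. For small $\lambda\neq0$ they therefore lie in the Milnor fiber $M_{\lambda^e}$.

We have $dt=\lambda^ed\tau$ on the fibers of $\cN$. By Lemma \ref{lem-volume}, the forms $\lambda^{-b\alpha}\omega_{\lambda^e}$ extend holomorphically across $U$, and their limit is a nonzero constant multiple of $\omega_A$. Hence
\[
\int_{\Gamma_\lambda}\omega_{\lambda^e}=\lambda^{b\alpha}g(\lambda),
\]
where $g$ is holomorphic and $g(0)\neq0$. Put $\rho=b\alpha/e$ and, for $t=\lambda^e$,
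\[
\delta_t=\sum_{\zeta\in\mu_e}\zeta^{-b\alpha}[\Gamma_{\zeta\lambda}]\in H_n(M_t,\CC).
\]
The period of $\omega_t$ on $\delta_t$ is $\lambda^{b\alpha}\sum_\zeta g(\zeta\lambda)$. The sum is a holomorphic function of $t$ with value $e\,g(0)\neq0$ at the origin. This proves (a), and shows that $\delta_t\neq0$.

When $t$ turns once around the origin, $\lambda$ is multiplied by $e^{2\pi i/e}$. Reindexing the sum shows that $\delta_t$ is multiplied by $e^{2\pi i\rho}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A cone of level one is admissible, because $w_1+\dots+w_n\geq n\geq2$. Apply Theorem \ref{thm-period}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Apply Theorem \ref{thm-period} at $p$, taking for $\omega$ a global generator of the relative dualizing sheaf. Then $\omega_t$ is a closed form on all of $X_t$ with a nonzero period on $\delta_t$. So $\delta_t$ is nonzero in $H_n(X_t,\CC)$, which gives (a) and (c).

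After shrinking $\Delta$, the specialization map is the restriction $H^n(\mathcal{X},\CC)\to H^n(X_t,\CC)$. The cycle $\delta_t$ lies in a contractible neighborhood of $p$ in $\mathcal{X}$, so it pairs to zero with the image of this map. Thus $[\omega_t]$ is not in the image, which gives (b).
\end{proof}

\begin{remark}
Consider the weighted blow-up of $\cV$ with weights $(bw_1,\dots,bw_N,e)$. Along its exceptional divisor, the ratio of the log discrepancy to the order of $t$ is $(b\alpha+e)/e=\rho+1$. So Theorem \ref{thm-period}(b) says that this ratio gives a monodromy eigenvalue, although $\cV$ need not be smooth or a complete intersection.
\end{remark}

\subsection{The hypotheses}

The first example is an instance of the known link between small dual varieties and the topology of hyperplane complements, see \cite{BiranJerby}. It shows that the condition on $T^1$ in \eqref{eqn-admissible} cannot be omitted in general.

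\begin{example}\label{ex-Pfaffian}
Let $X\supset D$ be general linear sections of the Grassmannian $\mathrm{Gr}(2,5)\subset\mathbb{P}^9$, of dimensions $5$ and $4$. The cone over $D$ has $n=5$, all weights equal to $1$, and level $\alpha=3<5$. The cone over $X$ is a smoothing of it, with Milnor fiber $X\setminus D$. It is classical that $b_5(X)=0$ and $b_4(X)=b_4(D)=2$. By hard Lefschetz, the composite $H^4(X)\to H^4(D)\to H^6(X)$ is an isomorphism, so the second map is injective. The Gysin sequence now gives $H^5(X\setminus D)=0$. Thus $\mu=0$.
\end{example}

The second example shows that Proposition \ref{prop-exact} needs the singularity of $R$ to be isolated, already for threefolds of level one.

\begin{example}\label{ex-ray}
Let $A$ be the ring of invariants of $\CC[x,y,z,w]/(xy-z^2-1)$ under the sign change of all four variables, filtered by half the usual degree. Then $\gr A$ is the anticanonical ring of the quadric cone in $\mathbb{P}^3$. It is Gorenstein with $a$-invariant $-1$, and it is singular along a line. The variety $\Spec A$ is smooth, so $A$ has no Euler derivation. But $\Spec A$ is homotopy equivalent to the real projective plane, so its volume form is exact.
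\end{example}

The graded ring attached to a crepant divisor over an isolated Gorenstein threefold singularity need not have an isolated singularity. By Example \ref{ex-ray}, the leading fiber alone then need not carry a period. This is why our argument does not cover all such singularities.

\begin{thebibliography}{99}

\bibitem{Altmann} K.~Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. 128 (1997), 443--479.

\bibitem{BiranJerby} P.~Biran and Y.~Jerby, \emph{The symplectic topology of projective manifolds with small dual}, Int. Math. Res. Not. IMRN (2013).

\bibitem{Elkik} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem{Flenner} H.~Flenner, \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. 328 (1981), 128--160.

\bibitem{Griffiths} P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.

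\bibitem{Gross} M.~Gross, \emph{Deforming Calabi--Yau threefolds}, Math. Ann. 308 (1997), 187--220.

\bibitem{Langton} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem{Looijenga} E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge Univ. Press, 1984.

\bibitem{NS} Y.~Namikawa and J.~Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. 122 (1995), 403--419.

\bibitem{Pinkham} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20, 1974.

\bibitem{Steenbrink77} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{Steenbrink83} J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, in Singularities, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983, 513--536.

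\bibitem{Wahl} J.~Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.

\bibitem{Watanabe} K.-i.~Watanabe, \emph{Rational singularities with $k^*$-action}, in Commutative algebra (Trento, 1981), Dekker, 1983, 339--351.

\bibitem{Wuebben1} B.~J.~Wuebben, \emph{A vanishing-cycle obstruction to smoothing Calabi--Yau threefolds}, arXiv:2610.35911.

\bibitem{Wuebben2} B.~J.~Wuebben, \emph{Smoothing Calabi--Yau threefolds with nodes and del Pezzo cone points}, arXiv:2610.35915.

\end{thebibliography}

\end{document}
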